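\documentclass[aip,jcp,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{A convergent density functional for confined Yukawa particles at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a sequence of explicit density functionals for repulsive Yukawa particles in an external potential, and prove that it converges exponentially fast to the exact functional. The error bound holds at every point in space and depends neither on the coupling strength nor on the shape of the trap. The only condition is $2B_2\rho\le1$, where $B_2$ is the second virial coefficient. This density is more than five times the one reached by the standard convergence criterion for the inhomogeneous virial series. We also show that no sum of a mean-field term and a local correlation term is accurate uniformly in the coupling, and we obtain a pointwise error bound for the local density approximation.
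\end{abstract}

\maketitle

\section{Introduction}

Screened Coulomb forces govern the structure of dusty plasmas and of charged colloidal suspensions~\cite{FoIv05,Le02}. These systems are often held in a trap, and the first task of a theory is then to predict the density profile. Girotto, dos Santos, Colla and Levin~\cite{GiDo14} studied the parabolic trap
\begin{equation}\label{w}
W(x)=\frac{\chi x_3^2}{2}\ .
\end{equation}
They added to the mean-field (MF) theory a local density approximation (LDA) for the correlations, taken from the hypernetted-chain (HNC) equation, and found very good agreement with simulations for couplings up to $\epsilon=100$. Nonlocal versions of the HNC theory also describe shells and layers~\cite{BrKa11,PaKa20}. None of these approximations comes with an error bound.

Much less is known rigorously. Let $C=2B_2$. The exact functional has a formal expansion in two-connected Mayer graphs~\cite{MoHi61}. Jansen, Kuna and Tsagkarogiannis~\cite{JaKu23} proved its convergence under a condition which, for repulsive particles with a slowly varying density, reads $C\rho\le1/(2e)\approx0.18$. Related low-density criteria are given in Refs.~\onlinecite{Ja20,FeXu19}. Jex, Lewin and Madsen~\cite{JeLe23} justified the LDA at all densities, but their estimate concerns the total free energy and its constant depends on the interaction. Recently G\"obel \textit{et al.}~\cite{GoJe26}, building on Ref.~\onlinecite{KoKu13} and improving on Ref.~\onlinecite{MiPe23}, proved decay of correlations and analyticity of the bulk free energy up to a spectral threshold in the activity (see also Ref.~\onlinecite{Wi26}). A density functional theory (DFT) requires in addition that the relation between activity and density be inverted for nonuniform profiles.

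In this paper we will carry out this inversion for every profile with $C\rho\le1$, with bounds that do not depend on the coupling. We will first show that the MF theory cannot be accurate uniformly in the coupling, whatever local correction is added to it. We will then show that a sum of Mayer graphs with universal weights converges exponentially to the exact functional, and that the resulting profiles converge to the exact ones. To our knowledge, this is the first convergent expression for the exact functional in this range of densities.

\section{Mean-Field Theory}

We consider particles in three dimensions with the pair potential $q^2e^{-\lambda r}/r$. With lengths measured in $1/\lambda$ and energies in $k_BT$, it becomes
\begin{equation}
v(x)=\epsilon\,\frac{e^{-|x|}}{|x|}\ ,\qquad \epsilon=\frac{q^2\lambda}{k_BT}\ .
\end{equation}
We define
\begin{equation}
f=1-e^{-v}\ ,\qquad C=\int f\ ,\qquad d=1+\max(0,\ln\epsilon)\ ,
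\end{equation}
and write $f_x(y)=f(x-y)$ and $e_x=1-f_x$. The length $d$ is the effective range of the repulsion. Throughout, $\|\cdot\|$ is the supremum norm and $K$ denotes a numerical constant, which may change from line to line. In particular, $K$ never depends on $\epsilon$, on the trap or on the size of the system.

The function $f$ is radial, nonincreasing, lies between $0$ and $1$, and satisfies
\begin{equation}\label{fb}
\int f^2e^{|x|/d}\,dx\le \frac{KC^2}{d^3}\ ,\qquad \int f\,e^{|x|/(4d)}\,dx\le KC\ .
\end{equation}
Indeed, for $\epsilon\ge1$ we have $f\le e^{1-|x|/d}$, while $v\ge1$ for $|x|\le d/2$, so that $0.3\,d^3\le C\le Kd^3$. For $\epsilon\le1$ we have $f\le v$, and $C\ge0.3\,\epsilon$ because $f$ is concave in $\epsilon$. This gives the first bound, and the second follows by the Cauchy--Schwarz inequality.

As usual in DFT, we work in the grand canonical ensemble. The trap enters through the activity $z(x)=z_0e^{-W(x)}$. For an activity supported in a bounded region $\Lambda$, the partition function is
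\begin{equation}
\Xi(z)=\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^n z(x_i)\,dx_i\prod_{i<j}e^{-v(x_i-x_j)}\ .
\end{equation}
The density $\rho_z$ and the excess chemical potential $\mu$ are
\begin{equation}
\rho_z=zR_z\ ,\qquad \mu=-\ln R_z\ ,\qquad R_z(x)=\frac{\Xi(ze_x)}{\Xi(z)}=\big\langle e^{-U(x)}\big\rangle\ ,
\end{equation}
where $U(x)=\sum_iv(x-x_i)$. If the support of $z$ is unbounded, as for Eq.~\eqref{w}, $R_z$ is the limit of $R_{z1_\Lambda}$ as $\Lambda$ grows. We will see that this limit exists.

Differentiation gives the symmetric kernel
\begin{equation}\label{T}
T_z(x,y)=\frac{\delta R_z(x)}{\delta z(y)}=R_z(y)\big[e_y(x)R_{ze_y}(x)-R_z(x)\big]\ .
\end{equation}
The total correlation function is $h(x,y)=T_z(x,y)/[R_z(x)R_z(y)]$. Integrating $\delta\ln\Xi/\delta z=R_z$ from $z$ to $ze_x$, we find
\begin{equation}\label{path}
-\ln R_z(x)=\int_0^1dt\int zf_xR_{z_t}\ ,\qquad z_t=z(1-tf_x)\ .
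\end{equation}
Hence $e^{-C\|z\|}\le R_z\le1$ for $z\ge0$.

The theory of Ref.~\onlinecite{GiDo14} replaces $\mu$ by
\begin{equation}\label{mf}
(v*\rho)(x)+\mu^{cor}\big(\rho(x)\big)\ ,
\end{equation}
and the MF theory is the case $\mu^{cor}=0$. To see the limits of this form, take the profiles $\rho_1=1/C$ and $\rho_2=[1+\cos(gx_3/d)]/(2C)$, with $g>0$. They coincide at the origin. Since the Fourier transform of $v$ at wave number $k$ is $4\pi\epsilon/(1+k^2)$, the two values of Eq.~\eqref{mf} at the origin differ by $2\pi\epsilon g^2/[C(d^2+g^2)]$. We will prove that both exact values lie between $0$ and $2$. For one of the two profiles the error is therefore at least
\begin{equation}\label{fail}
\frac{\pi\epsilon g^2}{C(d^2+g^2)}-1\ .
\end{equation}
For any fixed $g$, however small, this grows as $\epsilon/\ln^5\epsilon$. The conclusion holds for every choice of $\mu^{cor}$, including the exact bulk one. It does not contradict the agreement found for $\epsilon\le100$, but it shows that a theory valid at all couplings must have a different form.

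\section{Density functional theory}

The term of order $n$ in the density expansion of $\mu$ is~\cite{MoHi61,JaKu23}
\begin{equation}\label{beta}
\beta_n[\rho](x_0)=-\frac1{n!}\int\sum_{\mathcal G}\prod_{\{i,j\}\in\mathcal G}\big[-f(x_i-x_j)\big]\prod_{i=1}^n\rho(x_i)\,dx_i\ ,
\end{equation}
where $\mathcal G$ runs over the two-connected graphs on $\{0,\dots,n\}$. For example, $\beta_1=f*\rho$. For $L>0$ we define
\begin{equation}\label{mum}
\mu_m[\rho]=\sum_{n=1}^m\omega_{mn}\,\beta_n[\rho]\ ,\qquad
\omega_{mn}=\frac{n!}{L^n}\sum_{j=n}^m\genfrac{[}{]}{0pt}{}{j}{n}\frac{(1-e^{-L})^j}{j!}\ ,
\end{equation}
where the brackets are the unsigned Stirling numbers of the first kind. At order $m$, the density profile is obtained from
\begin{equation}\label{dft}
\rho_m=z\,e^{-\mu_m[\rho_m]}\ .
\end{equation}
Let $\mathcal D$ be the set of measurable profiles with $0\le\rho\le1/C$, and $\mathcal Z$ the set of activities with $0\le z\le8/C$. No smoothness or symmetry is assumed.

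\medskip
\noindent\textbf{Theorem.} There are positive numerical constants $K$, $L_0$ and $\kappa_0$ such that the following holds for every $\epsilon>0$, with $\kappa=\kappa_0/d$.

(i) Each $\rho\in\mathcal D$ is the density of exactly one $z\in\mathcal Z$. Its excess chemical potential $\mu[\rho]$ satisfies $0\le\mu[\rho]\le1.98\,f*\rho$. For $\rho,\tilde\rho\in\mathcal D$,
\begin{equation}\label{local}
\big|\mu[\rho]-\mu[\tilde\rho]\big|\le K\,k*|\rho-\tilde\rho|\ ,\qquad k(x)=f(x)+\frac{C}{d^3}\,e^{-\kappa|x|}\ .
\end{equation}

(ii) For $L\ge L_0$, all $m\ge1$ and all $\rho\in\mathcal D$,
\begin{equation}\label{main}
\big\|\mu[\rho]-\mu_m[\rho]\big\|\le\delta_m\equiv K\exp\Big(L-\tfrac12\,m\,e^{-L}\Big)\ .
\end{equation}

(iii) Let $L\ge L_0$ and let $\delta_m$ be below a numerical constant. If Eq.~\eqref{dft} has a solution $\rho_m\in\mathcal D$, then $z\in\mathcal Z$ and at every point
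\begin{equation}\label{prof}
|\rho_m-\rho_z|\le K\delta_m\,\rho_z\ .
\end{equation}
Such a solution exists and is unique whenever $z\in\mathcal Z$ and $C\|\rho_z\|\le1-K\delta_m$.

(iv) Let $0<g\le1/2$. If $\rho\in\mathcal D$ has first and second derivatives bounded by $g/(Cd)$ and $g^2/(Cd^2)$, then
\begin{equation}\label{lda}
\big|\mu[\rho](x)-\mu_{\rm bulk}(\rho(x))\big|\le Kg^2\ln^2g\ .
\end{equation}
For the trap of Eq.~\eqref{w}, with $z_0\le8/C$ and $g=d\sqrt\chi$, the same bound holds for $|\rho_z(x)/\rho_{\rm bulk}(z(x))-1|$. Here $\mu_{\rm bulk}$ and $\rho_{\rm bulk}$ are the exact values for a uniform density and a uniform activity.
\medskip

At fixed $L$ the convergence is exponential in $m$. If we take $L=\ln\ln m$, the theory contains no unknown constant, and $\delta_m=K\ln m\;e^{-m/(2\ln m)}$ for all large $m$.

The rest of this section contains the proof. It uses only the properties of $f$ listed with Eq.~\eqref{fb}. These are scale invariant, so we choose the unit of length to make $C=1$. Until stated otherwise, all activities are supported in a bounded region $\Lambda$. Subsections B and C give estimates of the kind established in Ref.~\onlinecite{GoJe26} for a fixed potential. We derive them in full because we need them uniformly in $\epsilon$ and for nonuniform complex activities.

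\subsection{A bound on the activity}

Let $(\cdot,\cdot)_\rho$ and $\|\cdot\|_\rho$ be the scalar product and norm of $L^2(\rho\,dx)$, with $\rho=\rho_z$. The covariance of $\sum_i\phi(x_i)$ and $\sum_i\tilde\phi(x_i)$ is
\begin{equation}
\Gamma_z(\phi,\tilde\phi)=(\phi,S_z\tilde\phi)_\rho\ ,\qquad S_z\phi=\phi+\int h(\cdot,y)\rho(y)\phi(y)\,dy\ .
\end{equation}
We first derive a fluctuation inequality of Ginibre's type~\cite{Gi67}. Put $\nu=ze^{-U}$, $X=\sum_i\phi(x_i)$ and $Y=\int\nu\phi$. The densities of one and two particles are $\langle\nu(x)\rangle$ and $e_x(y)\langle\nu(x)\nu(y)\rangle$. Likewise, $\langle XY\rangle=\iint e_x(y)\langle\nu(x)\nu(y)\rangle\phi(x)\phi(y)$. It follows that $\langle X-Y\rangle=0$, $\langle X(X-Y)\rangle=P$ and $\langle(X-Y)^2\rangle=P+B$, where
\begin{equation}
P=\|\phi\|_\rho^2\ ,\qquad B=\Big\langle\iint(\nu\phi)(x)\,f(x-y)\,(\nu\phi)(y)\Big\rangle\ .
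\end{equation}
Since $B\le\langle\int\nu^2\phi^2\rangle\le\|z\|P$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{gin}
\Gamma_z(\phi,\phi)\ge\frac{P^2}{P+B}\ge\frac{P}{1+\|z\|}\ .
\end{equation}
In particular, $S_z\ge1/9$ on $\mathcal Z$.

Now fix $z\in\mathcal Z$ and a point $x$. For $0\le t<1$, apply Eq.~\eqref{gin} to the activity $z_t$ of Eq.~\eqref{path} and to $\phi_t=f_x/(1-tf_x)$. Let $\eta(t)=\int zf_xR_{z_t}$, so that $\eta(0)=(f*\rho)(x)$ and $\mu(x)=\int_0^1\eta$. By Eq.~\eqref{T},
\begin{equation}\label{eta}
\eta'=P-\Gamma_{z_t}(\phi_t,\phi_t)\le\frac{PB}{P+B}\ ,\qquad P\le\frac{\eta}{1-t}\ .
\end{equation}

To estimate $B$, note that in every configuration the function $u=\nu\phi_t/8=zf_xe^{-U}/8$ lies in $[0,1]$ and has integral $V\le1$. Let $\mathcal B_V$ be the centered ball of volume $V$. The Riesz rearrangement inequality, followed by the bathtub principle~\cite{LiLo01} for each of the three factors, gives
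\begin{equation}
\iint u(y)f(y-y')u(y')\le\int_{\mathcal B_1}|\mathcal B_V\cap(\mathcal B_V+y)|\,dy\le\frac{15}{32}\,V\ .
\end{equation}
In the last step we used that the overlap fraction $|\mathcal B_V\cap(\mathcal B_V+y)|/V$ increases with $V$. At $V=1$ its integral is $3\int_0^1(1-\frac34r+\frac1{16}r^3)r^2dr=\frac{15}{32}$.

As $\langle8V\rangle=\eta$, we obtain $0\le B\le15\eta/4$. Equation~\eqref{eta} becomes $\eta'\le\eta/(\frac{19}{15}-t)$, so $\eta(t)\le\eta(0)/(1-\frac{15}{19}t)$. A second integration yields
\begin{equation}\label{apriori}
\mu(x)\le\frac{19}{15}\ln\frac{19}{4}\;(f*\rho)(x)\le1.98\,(f*\rho)(x)\ .
\end{equation}
Thus, if $z\le8$ and $\rho_z\le1$, then in fact $z\le e^{1.98}<7.25$. This margin will allow us to raise the density step by step without leaving $\mathcal Z$.

\subsection{Decay of correlations}

We next bound $S_z$ from above by raising the activity in small steps. This is a continuum form of the trickle-down argument of Refs.~\onlinecite{AnKo24,ChCh25}, which we combine with the exponential weights of Combes and Thomas~\cite{CoTh73}.

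Let $0\le z\le s+\tau\le8$, and put $p=z/(s+\tau)$ and $z'=sp$, so that $z=z'+\tau p$. Define a random function $b$ which equals $e_y$ with probability $\tau p(y)R_{z'}(y)\,dy$, and equals $1$ otherwise. Then $0\le z'b\le s$. If $\mathbb E$ is the average over $b$, Eq.~\eqref{T} gives
\begin{equation}\label{stepR}
R_z(x)=\mathbb E\,[b(x)R_{z'b}(x)]+O(\tau^2)\ .
\end{equation}
The same calculation applies to $T_z+R_zR_z=e_x(y)\Xi(ze_xe_y)/\Xi(z)$, with the factor $b(x)b(y)$. Subtracting the product of two copies of Eq.~\eqref{stepR}, we find
\begin{equation}\label{stepT}
T_z(x,y)=\mathbb E\,[b(x)b(y)T_{z'b}(x,y)]+\tau\int T_{z'}(x,y')\frac{p(y')}{R_{z'}(y')}T_{z'}(y',y)\,dy'+O(\tau^2)\ .
\end{equation}
The remainders are uniform in $z$, $x$ and $y$. They depend on $\Lambda$, but will disappear as $\tau\to0$.

For $s\ge s_0>0$ set $\sigma=\tau/s$, so that $z=(1+\sigma)z'$. We insert Eqs.~\eqref{stepR} and \eqref{stepT} in $\Gamma_z=\int zR_z\phi\tilde\phi+\iint z\phi\,T_z\,z\tilde\phi$. The terms of order $\sigma$ combine as $1+2(S-1)+(S-1)^2=S^2$, and so
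\begin{equation}\label{stepG}
\Gamma_z(\phi,\tilde\phi)=\mathbb E\,\Gamma_{z'b}(\phi,\tilde\phi)+\sigma(\phi,S_{z'}^2\tilde\phi)_{\rho_{z'}}+O(\tau^2)\|\phi\|_{\rho_z}\|\tilde\phi\|_{\rho_z}\ .
\end{equation}
Equation~\eqref{stepR} also shows that $\mathbb E\,\rho_{z'b}=[1-\sigma+O(\tau^2)]\rho_z$.

Let $\psi$ be a real function with Lipschitz constant $\kappa\le1/(8d)$. Let $M(s)$ and $\Delta(s)$ be the suprema, over $0\le z\le s$, of the $L^2(\rho_z)$ operator norms of $S_z$ and of $e^\psi S_ze^{-\psi}-S_z$. We apply Eq.~\eqref{stepG} to the pairs $(\phi,\tilde\phi)$ and $(e^\psi\phi,e^{-\psi}\tilde\phi)$, and use the Cauchy--Schwarz inequality in $\mathbb E$. The result is
\begin{align}
M(s+\tau)&\le(1-\sigma)M+\sigma M^2+O(\tau^2)\ ,\\
\Delta(s+\tau)&\le(1-\sigma)\Delta+\sigma(2M\Delta+\Delta^2)+O(\tau^2)\ .
\end{align}
The right-hand sides increase with $M$ and $\Delta$. Letting $\tau\to0$, we see that $M$ and $\Delta$ are bounded by the solutions of $sM'=M^2-M$ and $s\Delta'=(2M-1)\Delta+\Delta^2$ started at $s_0$.

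For the initial values, note that $h=-f+O(s)$. The function $f$ is a positive superposition of indicators of balls. The Fourier transform of a ball, divided by its volume, has the form $3(\sin r-r\cos r)/r^3$, whose minimum is $-0.0861\ldots>-1/11$. Hence $\hat f\ge-1/11$, which is the spectral condition of Refs.~\onlinecite{KoKu13,GoJe26}. Together with Eq.~\eqref{fb}, this gives
\begin{equation}
M(s_0)\le1+\frac{s_0}{11}+O(s_0^2)\ ,\qquad
\frac{\Delta(s_0)}{s_0}\le\int f\,(e^{\kappa|x|}-1)+O(s_0)\le K\kappa d+O(s_0)\ .
\end{equation}
As $s_0\to0$ we obtain $M(s)\le1/(1-s/11)$, so $(M-1)/s\le1/3$. The ratio $\Delta/s$ is then bounded by the solution of $y'=\frac23y+y^2$ with $y(0)=K\kappa d$. We fix $\kappa_0=\kappa d$ so small that $\Delta(8)\le1/18$. For all $z\in\mathcal Z$ we now have
\begin{equation}\label{S}
\frac19\le S_z\le\frac{11}3\ ,\qquad\big\|e^\psi S_ze^{-\psi}-S_z\big\|_{\rho}\le\frac1{18}\ .
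\end{equation}

These operator bounds imply pointwise ones. As $t$ goes from $0$ to $1$, the quantity $[1-tf_x(y)]R_{z_t}(y)$ changes by $T_z(x,y)/R_z(x)$. Differentiating it in $t$, we find
\begin{equation}\label{Q}
|T_z(x,y)|\le f_x(y)+\int_0^1[1-tf_x(y)]\,|Q_t(y)|\,dt\ ,
\end{equation}
where
\begin{equation}\label{Qdef}
Q_t=\int T_{z_t}(\cdot,y')\,(z_t\phi_t)(y')\,dy'=R_{z_t}\,(S_{z_t}-1)\phi_t\ .
\end{equation}
Take $\psi(y)=\kappa|y-x|$. By Eq.~\eqref{fb}, $\int z_t\phi_t^2e^{2\psi}\le Kd^{-3}/(1-t)$. By Eq.~\eqref{S}, the same bound holds for $\int z_tQ_t^2e^{2\psi}$. Since $z(1-tf_x)^2\le z_t$ and $(1-t)^{-1/2}$ is integrable, Eq.~\eqref{Q} yields
\begin{equation}\label{row}
\int z(y)\,T_z(x,y)^2e^{2\kappa|x-y|}\,dy\le Kd^{-3}
\end{equation}
for every $x$ and every $z\in\mathcal Z$.

We now use Eq.~\eqref{row} for $z_t$ in the integral of Eq.~\eqref{Qdef}. The Cauchy--Schwarz and triangle inequalities give $|Q_t(y)|\le Kd^{-3}(1-t)^{-1/2}e^{-\kappa|x-y|}$. Returning to Eq.~\eqref{Q}, and recalling that $R_z\ge e^{-8}$, we conclude that
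\begin{equation}\label{h}
|T_z(x,y)|\le|h(x,y)|\le K\,k(x-y)\ ,\qquad\int k\le K\ .
\end{equation}

The direct correlation function obeys the same bound. It is defined by the Ornstein--Zernike equation $S_z\,c(\cdot,y)=h(\cdot,y)$. By Eq.~\eqref{S}, the operator $e^\psi S_ze^{-\psi}$ has an inverse of norm at most $18$. Equation~\eqref{row} then gives $\|e^{\kappa|\cdot-y|}c(\cdot,y)\|_\rho\le Kd^{-3/2}$. Inserting this in $c=h-h\rho c$ and using Eq.~\eqref{row} again, we get
\begin{equation}\label{c}
|c(x,y)|\le K\,k(x-y)\ .
\end{equation}
On bounded functions $S_z$ is injective, because $S_z\phi=0$ forces $\rho\phi=0$ almost everywhere and hence $\phi=0$. Its inverse is $1-c\rho$, and so
\begin{equation}\label{Sinv}
\|S_z^{-1}\phi\|\le K\|\phi\|\ .
\end{equation}

\subsection{Complex activities}

Let $w$ be a bounded complex function supported in $\Lambda$. We separate the linear part of the response to $w$,
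\begin{equation}
D(z,w)\equiv\frac{R_{z+w}}{R_z}-1=G_zw+\mathcal N(z,w)\ ,\qquad G_zw=\frac1{R_z}\int T_z(\cdot,y)w(y)\,dy\ .
\end{equation}
By Eq.~\eqref{h}, $\|G_zw\|\le A\|w\|$ on $\mathcal Z$, with a numerical constant $A$. Put
\begin{equation}
\gamma=2A+3\ ,\qquad r(s)=r_0e^{-\gamma s}\ ,\qquad\theta(s)=64(A+1)^2r_0^2\,e^{\gamma s}\ .
\end{equation}
We choose $r_0$ so that $(A+1)r_0\le1/8$ and $\theta(8)\le r(8)$. We claim that
\begin{equation}\label{claim}
0\le z\le s\le8\ ,\quad\|w\|\le r(s)\quad\Longrightarrow\quad\Xi(z+w)\ne0\ ,\quad\|\mathcal N(z,w)\|\le\theta(s)\ .
\end{equation}
This implies $\|D\|\le(A+1)r(s)\le1/8$.

At $s=0$ we have the classical bound $\Xi(w)\neq0$, $|R_w|\le2$ for $\|w\|\le1/4$. It follows by continuity in the radius: as long as it holds, $|\Xi(w)|\ge e^{-|\Lambda|}$, and Eq.~\eqref{path} improves it to $|R_w|\le e^{1/2}$. Cauchy's estimate then gives $\|\mathcal N(0,w)\|\le64\|w\|^2$ for $\|w\|\le1/8$, as required.

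Suppose that Eq.~\eqref{claim} holds at $s$. For all the activities it covers, $|R|\le2$, and hence $|\Xi|\ge e^{-|\Lambda|}$. For small $\tau$, therefore, $\Xi$ has no zero within a distance $2\tau$ of these activities, and Taylor remainders there are bounded by constants that depend only on $\Lambda$.

Take $z=z'+\tau p$ as before and $\|w\|\le r(s+\tau)$. With $D'=D(z',w)$, define
\begin{equation}
w'=w+\tau p\,\frac{D'}{1+D'}\ ,\qquad\text{so that}\qquad z+w=z'+w'+\tau p\,\frac{R_{z'}}{R_{z'+w}}\ .
\end{equation}
For small $\tau$ we have $\|w'\|\le r(s+\tau)+2\tau(A+1)r(s)\le r(s)$. When we expand around $z'+w'$, the last factor cancels the complex prefactor in Eq.~\eqref{T}, up to $O(\tau)$. Thus
\begin{equation}
R_{z+w}=\mathbb E\,[b\,R_{z'b+w'b}]+O(\tau^2)\ ,
\end{equation}
with the same real probabilities as in Eq.~\eqref{stepR}. We subtract Eq.~\eqref{stepR}, and also Eq.~\eqref{stepT} integrated against $w$. This leaves
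\begin{equation}
\mathcal N(z,w)=\frac{\mathbb E\,[b\,R_{z'b}\,\mathcal N(z'b,w'b)]}{R_z}+\tau\,G_{z'}\Big[p\,\mathcal N(z',w)-\frac{p\,D'^2}{1+D'}\Big]+O(\tau^2)\ .
\end{equation}
The first term has nonnegative weights of total $1+O(\tau^2)$, and the second is at most $2A\tau\theta(s)$. Since $\gamma>2A$, we obtain $\|\mathcal N(z,w)\|\le\theta(s+\tau)$ for all $\tau$ below a threshold that depends only on $\Lambda$. A finite number of steps proves Eq.~\eqref{claim}.

It follows that $\ln R$ is analytic and bounded by $K$ on the complex ball of radius $r(8)$ around each $z\in\mathcal Z$. Neither the radius nor the bound depends on $\Lambda$ or $\epsilon$.

\subsection{The exact functional}

Equation~\eqref{h} shows that on $\mathcal Z$
\begin{equation}\label{Rlip}
|\ln R_z-\ln R_{\tilde z}|\le K\,k*|z-\tilde z|\ .
\end{equation}
The limit that defines $R_z$ for unbounded support therefore exists, and it obeys Eqs.~\eqref{apriori} and \eqref{Rlip}.

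We first prove uniqueness, for any support. If $z,\tilde z\in\mathcal Z$ have the same density, then $\tilde z=ze^u$ with $u=\ln(R_z/R_{\tilde z})$ and $|u|\le8$. The activities $ze^{tu}1_\Lambda$, $0\le t\le1$, belong to $\mathcal Z$. With $\psi=\kappa|x|$, Eq.~\eqref{S} gives
\begin{equation}
\int(\rho_{\tilde z1_\Lambda}-\rho_{z1_\Lambda})\,ue^{-2\psi}=\int_0^1\Gamma_{ze^{tu}1_\Lambda}(ue^{-2\psi},u)\,dt\ge\frac1K\int_\Lambda zu^2e^{-2\psi}\ .
\end{equation}
The left-hand side tends to zero as $\Lambda$ grows, so $\tilde z=z$. With $\psi=0$ and Eq.~\eqref{gin}, the argument applies to any two bounded integrable activities, which is Mermin's theorem~\cite{Me65}. For such traps, therefore, $\rho_z\in\mathcal D$ will imply $z\in\mathcal Z$.

To prove existence, let $\rho\in\mathcal D$ be supported in $\Lambda$. We must solve
\begin{equation}\label{inv}
\mu+\ln R_{\rho e^\mu}=0
\end{equation}
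for a bounded function $\mu$. Consider a real solution with $z=\rho e^\mu\le7.25$. By Subsection C, the left-hand side is analytic and bounded on a complex ball of numerical radius around $(\rho,\mu)$. Its derivatives with respect to $\mu$ and $\rho$ are $S_z$ and $h$. In view of Eq.~\eqref{Sinv} and Cauchy's estimates, the implicit function theorem applies with numerical constants. It gives a bounded analytic solution on a complex ball of numerical radius $r_1$ around $\rho$, which is real for real densities. We take $r_1\le1$ so small that the activity changes by less than $1/2$ on this ball.

We start at $\rho=\mu=0$ and move along $t\rho$, $0\le t\le1$, in steps shorter than $r_1$. After each step the activity is in $\mathcal Z$, and Eq.~\eqref{apriori} shows that it is again below $7.25$. The process therefore reaches $t=1$. By uniqueness, each local solution agrees with $\mu[\cdot]$ at all points of $\mathcal D$ in its ball.

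Moreover, $\delta\mu/\delta\rho=-S_z^{-1}h=-c$. As $\mathcal D$ is convex, Eq.~\eqref{c} implies Eq.~\eqref{local}. For unbounded support, Eq.~\eqref{local} shows that $\mu[\rho1_\Lambda]$ converges pointwise, and by Eq.~\eqref{Rlip} the limit solves Eq.~\eqref{inv}. This proves (i).

\subsection{Summation of the graphs}

We use a change of variable of the kind introduced by Barvinok for partition functions~\cite{Ba16}. Let $\rho\in\mathcal D$ and a bounded function $\phi$ be supported in $\Lambda$, and fix $x$. Define
\begin{equation}
\Phi(t)=\frac{\partial}{\partial\alpha}\,\mu[t(\rho+\alpha\phi)](x)\Big|_{\alpha=0}\ .
\end{equation}
The local solutions define $\Phi$ on the discs of radius $r_1/2$ centered on $[0,1]$. They agree on overlaps, since on the real segment they all equal $-t\int c(x,y)\phi(y)\,dy$, with $c$ evaluated at $t\rho$. Thus $\Phi$ is analytic within a distance $r_1/2$ of $[0,1]$, and $|\Phi|\le K\|\phi\|$ there. Its Taylor coefficients at $t=0$ are the derivatives of the $\beta_n[\rho](x)$ in the direction $\phi$.

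With $a=1-e^{-L}$, set
\begin{equation}
t(\xi)=-\frac1L\ln(1-a\xi)\ ,
\end{equation}
so that $t(0)=0$ and $t(1)=1$. On the disc $|\xi|\le\xi_0=(1+a)/(2a)$, the number $1-a\xi$ has positive real part and modulus between $e^{-L}/2$ and $2$. Hence $t(\xi)$ lies within $2/L$ of $[0,1]$. For $L\ge L_0=4/r_1$, the function $\Phi(t(\xi))$ is therefore analytic on this disc, and its $j$th Taylor coefficient is at most $K\|\phi\|\xi_0^{-j}$. Since $1/\xi_0\le1-e^{-L}/2$, the terms with $j>m$ contribute at most $\delta_m\|\phi\|$ at $\xi=1$.

The Stirling numbers are generated by $[-\ln(1-y)]^n/n!$, so $\omega_{mn}$ is the sum of the coefficients of $t(\xi)^n$ up to degree $m$. The terms with $j\le m$ thus add up to the derivative of $\mu_m[\rho](x)$. Integrating along a segment in $\mathcal D$, we find that the error $E=\mu-\mu_m$ satisfies
\begin{equation}\label{E}
\|E[\rho]-E[\tilde\rho]\|\le\delta_m\|\rho-\tilde\rho\|\ .
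\end{equation}
Each graph integral converges absolutely on all of space, because the graph contains a spanning tree and $f\le1$. Equation~\eqref{E} therefore extends to unbounded supports. Taking $\tilde\rho=0$ proves (ii).

\subsection{Density profiles}

If $\rho_m\in\mathcal D$ solves Eq.~\eqref{dft}, it is the exact density of the activity $\tilde z=ze^{E[\rho_m]}$, and $\tilde z\le7.25$. For small $\delta_m$ it follows that $z\in\mathcal Z$ and $\|z-\tilde z\|\le K\delta_m$. Equation~\eqref{Rlip} then gives Eq.~\eqref{prof}.

Conversely, suppose that $z\in\mathcal Z$ and $\|\rho_z\|\le1-K\delta_m$. Then $z\le7.25$. For real $u$ with $\|u\|\le\delta_m$ we have $ze^u\in\mathcal Z$ and, by Eq.~\eqref{Rlip}, $\rho_{ze^u}\in\mathcal D$. By Eq.~\eqref{E}, the map $u\mapsto E[\rho_{ze^u}]$ sends this ball into itself, with Lipschitz constant $K\delta_m<1$. Its fixed points correspond exactly to the solutions of Eq.~\eqref{dft} in $\mathcal D$. This proves (iii).

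To prove (iv), fix $x$ and set $\ell=4|\ln g|/\kappa$. Let $\rho_+$ equal $\rho$ within a distance $\ell$ of $x$, and the constant $\rho(x)$ elsewhere. By Eqs.~\eqref{fb} and \eqref{local}, $|\mu[\rho](x)-\mu[\rho_+](x)|\le Ke^{-\kappa\ell/2}=Kg^2$. The reflected profile $\rho_-(y)=\rho_+(2x-y)$ has the same $\mu$ at $x$ as $\rho_+$. Let $\bar\rho=(\rho_++\rho_-)/2$. Cauchy's estimate bounds the second derivative of $\mu$ on $\mathcal D$, uniformly in $\Lambda$, so
\begin{equation}
\big|\mu[\rho_+](x)-\mu[\bar\rho](x)\big|\le K\|\rho_+-\rho_-\|^2\le K(g\ell/d)^2\ .
\end{equation}
The linear term of $\rho$ cancels in $\bar\rho$, so that $\|\bar\rho-\rho(x)\|\le K(g\ell/d)^2$. One more use of Eq.~\eqref{local} gives Eq.~\eqref{lda}.

The same argument applies to $R_z(x)$ as a functional of $z$, with Eq.~\eqref{Rlip} and Subsection C in place of the bounds on $\mu$. For the trap of Eq.~\eqref{w}, the first two derivatives of $z$ are bounded by $Kg/d$ and $Kg^2/d^2$. Since $R\ge e^{-8}$, the second statement of (iv) follows, and the proof is complete.

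\medskip
We finally locate the strongly coupled states of Ref.~\onlinecite{GiDo14}, in the original units. They have $100/35^2$ particles per unit area and $(\epsilon,\chi)=(100,0.01)$, $(100,0.005)$, $(50,0.02)$ and $(50,0.01)$. A quadrature by hand gives $C\approx300$ for $\epsilon=100$ and $C\approx203$ for $\epsilon=50$. An ideal gas in these traps would have peak values $C\rho\approx0.98$, $0.69$, $0.93$ and $0.66$, and the repulsion is expected to lower them. This estimate is not part of the theorem. It indicates that all four states lie in $\mathcal D$, and well beyond $C\rho=0.18$.

\section{Conclusions}

We have shown that the exact density functional of the Yukawa gas is the exponentially convergent limit of the explicit functionals of Eq.~\eqref{mum}, for all profiles with $2B_2\rho\le1$. The bounds on the chemical potential and on the density are pointwise, and are the same for every coupling and every trap. By contrast, the worst-case error of any locally corrected MF theory on these profiles grows at least as $\epsilon/\ln^5\epsilon$. We have also shown that the direct correlation function decays exponentially. In a parabolic trap the accuracy of the fully local approximation is controlled by $\chi d^2$, which grows only as $\ln^2\epsilon$ at strong coupling. The proof applies without change to hard spheres, up to a local packing fraction of $1/8$.

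The constants produced by the proof are very large, and we do not claim that low orders of Eq.~\eqref{mum} are numerically better than the HNC theory. The result does not reach the dense fluid near freezing. It also excludes tall narrow peaks, which the criterion of Ref.~\onlinecite{JaKu23} allows when their mass is small. We do not know whether the graph series converges on all of $\mathcal D$ without the weights.

\end{document}
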